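\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\title[Inner Galois points for an arbitrary plane curve]{The number of inner Galois points for an arbitrary plane curve of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem*{problem}{Problem}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{abstract}
Let $\delta(C)$ be the number of smooth points of an irreducible plane curve $C$ from which the projection is a Galois covering.
Yoshihara, Homma and Fukasawa determined $\delta(C)$ when $C$ is smooth.
We remove the smoothness assumption, in every characteristic, for all degrees $d>10^7$.
The curves with $\delta(C)\ge3$ form seven explicit families, and $\delta(C)$ is one of $0$, $1$, $2$, $\sqrt[3]{d-1}+1$, $(d+1)/2$, $d$, $(d-1)^3+1$, $\infty$.
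For curves of genus at least $d-1$ without singular branches, the classification holds for all $d\ge29$.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $K$ of characteristic $p\ge0$.
Let $C\subset\mathbb P^2$ be an irreducible curve of degree $d\ge4$ and geometric genus $g$, with arbitrary singularities.
Following Yoshihara (\cite{miura-yoshihara, yoshihara}), a smooth point $P\in C$ is called an {\it inner Galois point} if the projection from $P$ makes $K(C)$ a Galois extension of $K(\mathbb P^1)$.
We write $\delta(C)$ for the number of these points.
A smooth point is a {\it total flex} if its tangent line meets $C$ nowhere else.

For smooth curves, the determination of $\delta(C)$ was begun by Miura and Yoshihara, continued by Homma \cite{homma} and completed by Fukasawa \cite[Theorem 3(I)]{complete}.
The possible values are $0$, $1$, $d$ and $(d-1)^3+1$, and the curves with $\delta(C)\ge2$ are listed there.
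The proofs depend on the linearity of the automorphisms of a smooth plane curve, which fails for singular curves.

For singular curves, Fukasawa and Hasegawa \cite{fukasawa-hasegawa} settled the case $\delta(C)=\infty$.
In the other cases, Fukasawa \cite{bound} proved that $\delta(C)\le(M+1)(2g-2)+3d$, where $M$ is the generic order of contact; see \cite{zero} for better bounds when $p=0$.
Korchm\'aros, Lia and Timpanella \cite{klt} classified the groups generated by the Galois groups at two inner Galois points which are total flexes.
We consider the following question.

\begin{problem}
Determine $\delta(C)$, and the curves with $\delta(C)\ge3$, with no assumption on the singularities or on the characteristic.
\end{problem}

The answer involves the following curves, up to projective equivalence. Here $p>0$ and $q$ is a power of $p$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clcc}
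type & curve & $d$ & $\delta(C)$\\ \hline
(a) & $y=x^q$ & $q$ & $\infty$\\
(b) & $y^{q+1}=x^q+x$ & $q+1$ & $q^3+1$\\
(c) & $\prod_{\alpha\in\mathbb F_q}(x+\alpha y+\alpha^2)=cy^{q+1}$ \ ($p=2$, $c\ne0,1$) & $q+1$ & $q+1$\\
(d) & the image of $t\mapsto(1:t^q+t:t^{q+1})$ & $q+1$ & $q+1$\\
(e) & $y^{q^3+1}=x^{q^3}+x-(x^q+x)^{q^2-q+1}$ & $q^3+1$ & $q+1$\\
(f) & $y^{(q+1)/2}=x^q-x$ \ ($p\ne2$) & $q$ & $q$\\
(g) & $(x^q-xy^{q-1})(y^{q-1}-1)=cy^{q-1}$ \ ($c\ne0$) & $2q-1$ & $q$
\end{tabular}
\end{center}
Galois points for (a)--(d) were studied in \cite{fukasawa-hasegawa, homma, complete, bh}.
Type (f) is a quotient of the Hermitian curve (b).
Types (e) and (g) are plane models of the Giulietti--Korchm\'aros and Artin--Schreier--Mumford curves, whose Galois lines were studied in \cite{gk, asm}.
We claim no novelty for these examples. Our result is that the list is complete.

\begin{theorem}\label{flex}
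Let $d\ge29$. Assume that $C$ has two inner Galois points which are total flexes.
Then $p>0$, one of $d$ and $d-1$ is a power of $p$, and $\delta(C)\ge3$ if and only if $C$ is of one of the types {\rm (a)--(e)}.

The assumption holds whenever $\delta(C)\ge2$, $g\ge d-1$ and all branches of $C$ are nonsingular.
\end{theorem}

\begin{theorem}\label{nonflex}
Let $d>10^7$. Assume that $\delta(C)\ge2$ and that some inner Galois point is not a total flex.
Then $p>0$, $d$ is odd, one of $d$ and $(d+1)/2$ is a power of $p$, and $\delta(C)\ge3$ if and only if $C$ is of type {\rm (f)} or {\rm (g)}.
\end{theorem}

Together they give the following extension of \cite[Theorem 3(I)]{complete}.

\begin{theorem}\label{summary}
Let $d>10^7$ and $p\ge0$.
\begin{itemize}
\item[(I)] An irreducible plane curve $C$ of degree $d$ has $\delta(C)\ge3$ if and only if it is of one of the types {\rm (a)--(g)}, and then $\delta(C)$ is as in the table.
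In particular, $\delta(C)\le d$ except for types {\rm (a)} and {\rm (b)}.
\item[(II)] The values $\delta(C)\ge2$ which occur in degree $d$ are exactly the following, where $q$ denotes a power of $p>0$.
\begin{itemize}
\item[(i)] If $d=q+1$: the values $q+1$ and $q^3+1$, the value $\sqrt[3]{q}+1$ if $q$ is a cube, and the value $2$ if $d$ is composite.
\item[(ii)] If $d=q$: the value $\infty$, and the values $2$ and $q$ if $p\ne2$.
\item[(iii)] If $d=2q-1$: the value $q$.
\end{itemize}
For all other pairs $(p,d)$, we have $\delta(C)\le1$.
\end{itemize}
\end{theorem}

Some restriction on $d$ is necessary, since the quartic $x^3+y^4+1=0$ has four inner Galois points when $p\ne2,3$.
The constant $10^7$ comes from our method and has not been optimized.
Below it we prove only Theorem \ref{flex}, and we do not treat outer Galois points.

The use of doubly transitive groups in Section 3 follows \cite{klt}.
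If a Galois point is not a total flex, then no such action is available at the outset.
We obtain a small invariant set in Section 4, by means of a random walk on the group generated by two Galois groups.

\section{Preliminaries}
Let $X$ be the normalization of $C$ and put $m=d-1$.
Then $2g\le m(m-1)$, with equality only if $C$ is smooth.
We regard smooth points of $C$ as points of $X$, and finite subsets of $X$ as reduced divisors.
For a group $S$, the symbols $S(a)$ and $S(a,b)$ denote pointwise stabilizers.
The Galois group at an inner Galois point $P$ is a subgroup of $\Aut(X)$ of order $m$.
A line through $P$ cuts out on $X$ the sum of $P$ and a fiber of the projection.
Hence $P$ is a total flex if and only if its Galois group fixes $P$.

Throughout, $P_1,P_2$ are distinct inner Galois points with Galois groups $G_1,G_2$, and $\Omega$ is the divisor on $X$ cut out by the line $\overline{P_1P_2}$. We put
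$$\Omega_i=\Omega-P_i,\qquad \Gamma=\langle G_1,G_2\rangle,\qquad O=\Gamma P_1.$$
The first lemma is essentially contained in \cite{bound, criterion}.

\begin{lemma}\label{line}
\begin{itemize}
\item[(1)] The divisor $\Omega$ is reduced, and $G_i$ acts regularly on $\Omega_i$. In particular $\Omega\subset O$, and all inner Galois points lie in one orbit of $\Aut(X)$.
\item[(2)] If $\sigma\in G_1$ and $\tau\in G_2$ agree on $\Omega$, then $\sigma=\tau=1$.
\item[(3)] The curve $C$ is the image of $(1:x_1:x_2)$, where $K(x_i)=K(X)^{G_i}$ and $\dv x_i=\sum_{\sigma\in G_i}\sigma P_i-\Omega_i$.
\item[(4)] Conversely, let $D$ be a reduced divisor on a smooth curve $Y$ and let $a_1,a_2\in D$ be distinct. Let $z_i$ be a function with pole divisor $D-a_i$ such that $K(Y)/K(z_i)$ is Galois. Then $(1:z_1:z_2)$ is birational onto a plane curve of degree $\deg D$, for which $a_1,a_2$ are inner Galois points.
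\end{itemize}
\end{lemma}

\begin{proof}
Put $e_1=|G_1(P_2)|$ and $e_2=|G_2(P_1)|$. Then $\Omega=P_1+e_1\,G_1P_2=P_2+e_2\,G_2P_1$.
The multiplicities at $P_2$ and $P_1$ are $e_1\in\{1,1+e_2\}$ and $e_2\in\{1,1+e_1\}$.
Hence $e_1+e_2\le3<d$, so $\Omega$ contains a third point.
Its multiplicity is both $e_1$ and $e_2$. Thus $e_1=e_2=1$, which gives (1).
In (2), $\sigma$ preserves $\Omega_1$ and $\Omega_2$, so it fixes $P_2$; similarly $\tau$ fixes $P_1$.
For (3), divide an equation of the tangent line at $P_i$ by one of $\overline{P_1P_2}$.
In (4), $a_i$ is the only preimage of its image, and the line at infinity has multiplicity one there. So the map is birational, and the image of $a_i$ is a smooth point with projection $z_i$.
\end{proof}

For $\sigma\ne1$ fixing $a\in X$, put $i_a(\sigma)=\operatorname{ord}_a(\sigma^*t-t)$, where $t$ is a local parameter. Put $i_a(\sigma)=0$ if $\sigma$ moves $a$.
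For the following facts, see \cite[Chapter 11]{hkt}, \cite[Chapter IV]{serre} and \cite{stichtenoth}.

\begin{fact}\label{ram}
Let $S\subset\Aut(X)$ be a finite group and let $a\in X$.
\begin{itemize}
\item[(1)] $2g-2=|S|(2g(X/S)-2)+\sum_{\sigma\ne1}\sum_{z\in X}i_z(\sigma)$.
\item[(2)] The group $S(a)$ has a normal Sylow $p$-subgroup $U$, trivial if $p=0$, with cyclic quotient. The ramification groups $U^{(k)}=\{1\}\cup\{\sigma\in S(a)\mid i_a(\sigma)>k\}$ are normal in $S(a)$. We have $U^{(1)}=U$, and $U/U^{(2)}$ is abelian.
\item[(3)] {\rm (Hasse--Arf)} If $U$ is abelian and $U^{(2)}\ne1$, then the largest $j$ with $U^{(j)}=U^{(2)}$ is congruent to $1$ modulo $[U:U^{(2)}]$.
\item[(4)] Let $S$ be a $p$-group which fixes $a$ and acts freely elsewhere, with $X/S$ rational. Then $2g=\sum_{k\ge2}(|S^{(k)}|-1)$. Moreover $X$ has $p$-rank zero, so every nontrivial finite $p$-subgroup of $\Aut(X)$ fixes one point and acts freely elsewhere.
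\item[(5)] If $g\ge2$, then $|\Aut(X)|\le75g^4$. If $g=1$, then at most $24$ automorphisms fix $a$.
\end{itemize}
\end{fact}

The bound in (5) is Stichtenoth's bound $16g^4$, enlarged so as to include the Hermitian curves.
If $S$ preserves a set of $n$ points and has $k$ orbits on it, then (1) gives
\begin{equation}\label{orbits}
(k-2)|S|\le2g-2+n.
\end{equation}

We also need the theorem of Hering, Kantor and Seitz \cite{hks} and Shult \cite{shult}, with the identification of the groups of Ree type \cite{bombieri}.

\begin{fact}\label{HKS}
Let a finite permutation group be doubly transitive on at least $29$ points. Assume that the stabilizer of a point $a$ has a normal subgroup $U$ which is regular on the other points.
Then the group generated by the conjugates of $U$ is sharply doubly transitive, or is one of
$${\rm PSL}_2(r),\qquad {\rm Sz}(r),\qquad {\rm PSU}_3(r),\qquad {\rm Ree}(r)$$
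in its natural action, with $U$ a Sylow subgroup in the defining characteristic.
\end{fact}

In these four cases, the pair $(|U|,|[U,U]|)$ is $(r,1)$, $(r^2,r)$, $(r^3,r)$, $(r^3,r^2)$, and the nilpotency class of $U$ is $1$, $2$, $2$, $3$.
The stabilizer $T$ of $a$ and a second point acts nontrivially and irreducibly on $U/[U,U]$. The order of every $T$-invariant subgroup of $U$ is a power of $r$.
In the unitary case, $[U,U]$ lies in an abelian subgroup of $U$ of order $r^2$.

A {\it linear space} is a finite set with subsets, called lines, such that two distinct points lie on exactly one line.
A {\it subspace} is a subset which contains the line through any two of its points.

\begin{lemma}\label{linear}
Consider a linear space with $n$ points, whose lines all have $u+1\ge2$ points.
If it is not a single line, then $n\ge u^2+u+1$.
If $n\le u^3+1$, then no proper subspace contains three noncollinear points.
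\end{lemma}

\begin{proof}
Let a proper subspace have $w$ points. The lines joining them to a fixed point outside it are distinct, so $n\ge uw+1$.
Apply this to a line, and then to a subspace with $w\ge u^2+u+1$.
\end{proof}

\section{Only-if-part of the proof of Theorem \ref{flex}}
Let $d\ge29$, and let $P_1,P_2$ be total flexes.
Then $\Gamma$ preserves $\Omega$ and is doubly transitive on it. In particular, $\Gamma$ is finite.
Translating $x_1$, we obtain for each $a\in\Omega$ a function $x_a$ with $\dv x_a=da-\Omega$.
The group $\Gamma(a)$ multiplies $x_a$ by scalars, and the kernel $G_a$ of this action is conjugate to $G_1$.
Thus $\Gamma(P_1)=G_1\rtimes T$, where $T=\Gamma(P_1,P_2)$ acts faithfully on $Kx_1$.

Let $Z\subset T$ be the kernel of the action on $\Omega$. It is central in $\Gamma$, because $[Z,G_a]\subset Z\cap G_a=1$.
An element of $Z$ therefore multiplies all $x_a$ by one scalar $\lambda$.
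At $P_1$, the function $x_2$ has a simple pole and $x_1$ has a zero of order $m$. Hence $\lambda=\lambda^{-m}$, and $|Z|$ divides $d$.
Fact \ref{HKS} applies to $\Gamma/Z$.

\begin{lemma}\label{sharp}
If $\Gamma/Z$ is sharply doubly transitive, then $C$ is of type {\rm (a)}. Otherwise, $p>0$ and $m$ is a power of $p$.
\end{lemma}

\begin{proof}
In the first case, $\Gamma/Z=N\rtimes G_1$ with $N$ elementary abelian of order $d$.
This group acts faithfully on $Y=X/Z$, and $Y/G_1$ is rational.
Its nontrivial elements are partitioned by $N$ and the $d$ conjugates of $G_1$.
With $\chi=2g(Y)-2$, Fact \ref{ram}(1) gives
$$\chi+2dm=\chi-d(2g(Y/N)-2)+d(\chi+2m).$$
So $g(Y)=g(Y/N)$, and $g(Y)\le1$. Since $m>24$, we have $Y=\mathbb P^1$.

The group $G_1$ is transitive on $N\setminus\{1\}$, whereas the normalizer in ${\rm PGL}_2(K)$ of a cyclic group of order prime to $p$ can only invert it.
So $N$ is a group of translations, and $d=q$ is a power of $p$.
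In a suitable coordinate $t$, the point $P_1$ is $0$, the group $G_1$ acts as $\mathbb F_q^*$, and $\Omega=\mathbb F_q$.
As $Z\subset K^*$ and $|Z|$ divides $q$, we have $Z=1$.
Then $x_a=(t-a)^q/(t^q-t)$, and $C$ is of type (a).

In the other cases, $m$ is a prime power and $\Gamma(P_1)$ is not cyclic. So $p>0$ divides $|\Gamma(P_1)|$. Since $T\subset K^*$, it divides $m$.
\end{proof}

From now on, let $m$ be a power of $p$. Then $T\ne1$, and $g\ne1$ by Fact \ref{ram}(5).

\begin{lemma}\label{free}
If $C$ is singular, then $G_1$ acts freely on $X\setminus\{P_1\}$.
\end{lemma}

\begin{proof}
Apply Fact \ref{ram}(1) to $\Gamma$. Each $G_a$ contributes $2g-2+2m$, and the elements of $\Gamma(a)\setminus G_a$ contribute at least $m(|T|-1)$ at $a$. Thus
$$2g-2+2dm|T|\ge d(2g-2+2m)+dm(|T|-1),$$
that is, $2g-2\le d(|T|-1)$.
Suppose that $x_1$ ramifies at a point other than $P_1$. Its value there is not $0$ or $\infty$, so the action of $T$ gives $|T|$ such branch points. All of them are wild.
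Hence $2g-2\ge-2m+2(m-1)+|T|m$.
The two inequalities imply $|T|\ge m-1$, and then $2g\ge m(m-1)$. So $C$ is smooth.
\end{proof}

\begin{lemma}\label{double}
Let $C$ be singular with $g\ge2$, and let $A$ be a group with $\Gamma\subset A\subset\Aut(X)$.
Let $U$ be the Sylow $p$-subgroup of $A(P_1)$, and put $c=[A(P_1):U]$ and $n=|AP_1|$.
Then $U$ is regular on $AP_1\setminus\{P_1\}$, and $2g-2+n$ divides $nc$.
\end{lemma}

\begin{proof}
We use a count of the kind made in \cite{stichtenoth}. Put $u=|U|$.
By Lemma \ref{free} and Fact \ref{ram}(4), $U$ acts freely outside $P_1$, and $AP_1$ is the only wildly ramified orbit of $A$.
The cyclic group $A(P_1)/U$ fixes two points of $X/U\cong\mathbb P^1$ and acts freely elsewhere.
These two points are the images of $P_1$ and $P_2$, because $T\ne1$. Hence $n=1+u(1+sc)$ for some $s\ge0$.

The different exponent of $X\to X/A$ at $P_1$ is $(uc-u)+(2g-2+2u)$.
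If $e_1,e_2,\dots$ are the indices at the other branch points, then
$$(n-1)(2g-2)+nu=nuc\Bigl(1-\sum_i(1-1/e_i)\Bigr).$$
The left side is positive, so there is at most one $e_i$. Call it $e$, and put $e=1$ if there is none. Then
$$(1+sc)(2g-2)e=n(c-e).$$
Since $1+sc$ is prime to $n$, it divides the positive integer $c-e$. Therefore $s=0$ and $(2g-2+n)e=nc$.
\end{proof}

\begin{proposition}\label{cases}
Let $d\ge29$, let $P_1,P_2$ be total flexes, and let $m$ be a power of $p$. If $C$ is singular, then one of the following holds.
\begin{itemize}
\item[(1)] $g=0$, and $C$ is of type {\rm (d)}.
\item[(2)] $g\ge2$, and $\Omega$ is invariant under $\Aut(X)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $g=0$, and take $P_1=\infty$ and $P_2=0$. Then $G_1$ is a group of translations, on which $T$ acts irreducibly by scalars. So it is a line over $\mathbb F_m$.
After scaling the coordinate, $x_1=1/(t^m+t)$ and $x_2=t^{m+1}/(t^m+t)$. This gives (1).

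Let $g\ge2$, and apply Lemma \ref{double} to $A=\Aut(X)$. If $G_1=U$, then $\Omega=AP_1$ and (2) holds.
Suppose that $G_1\ne U$.
The genus formula of Fact \ref{ram}(4) holds for both groups, so $1\ne U^{(2)}\subset G_1$.
Fact \ref{HKS} applies to the action of $A$ on $AP_1$. The sharp case does not occur, since it does not occur for $\Gamma$.
As $A(P_1,P_2)$ is irreducible on $U/[U,U]$, we obtain $U^{(2)}=[U,U]$.

For $a\in AP_1$, let $N_a$ be the conjugate of $[U,U]$ which fixes $a$. Then $N_a\subset G_a$ for $a\in\Omega$.
Let $L(a,b)$ be the smallest set which contains $a,b$ and is invariant under $N_z$ for each of its points $z$.
If $a,b\in\Omega$, then $L(a,b)\subset\Omega$.
The set $\{\sigma\in U\mid\sigma P_2\in L(P_1,P_2)\}$ is invariant under $A(P_1,P_2)$ and lies between $[U,U]$ and $G_1$. By irreducibility it equals $[U,U]$.
So the sets $L(a,b)$ all have $|[U,U]|+1$ points. They are the lines of a linear space, in which $\Omega$ is a proper subspace.

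By Lemma \ref{linear}, we are in the case ${\rm PSU}_3(r)$ and $\Omega$ is a line. Thus $G_1=[U,U]$ and $m=r$.
Apply Fact \ref{ram}(3) to an abelian subgroup of $U$ of order $r^2$ containing $G_1$. It gives $G_1^{(r+1)}=G_1$, and hence $2g\ge r(r-1)$.
So $C$ is smooth, contrary to the assumption.
\end{proof}

\begin{lemma}\label{GK}
In case $(2)$ of Proposition \ref{cases}, assume that $\delta(C)\ge3$. Then $C$ is of type {\rm (e)}, and $\delta(C)\le\sqrt[3]{m}+1$.
\end{lemma}

\begin{proof}
Let $W$ be the space spanned by $1$ and all $x_a$. The classes of the $x_a$ in $W/K$ are pairwise independent. So the sets
$$\Lambda(a,b)=\{z\in\Omega\mid x_z\in\langle1,x_a,x_b\rangle\}$$
are the lines of a $\Gamma$-invariant linear space.
An inner Galois point $P$ lies in $\Omega$, by Lemma \ref{line}(1). Its Galois group preserves both $\Omega$ and $\Omega-P$, so $P$ is a total flex.
Hence $P\in\Lambda:=\Lambda(P_1,P_2)$.
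We have $\Lambda=\{P_1\}\cup U_0P_2$, where the stabilizer $U_0$ of $\Lambda$ in $G_1$ is nontrivial and $T$-invariant.

Suppose that $\Lambda=\Omega$. Then each $\sigma\in G_1$ acts by $x_2\mapsto x_2+\alpha x_1+\beta$, so $G_1$ is abelian and $T$ is irreducible on it.
Therefore $i=i_{P_1}(\sigma)$ is the same for all $\sigma\ne1$.
Since $1/x_2$ is a local parameter at $P_1$, we have $i=2$ or $i=m+2$.
Then $2g=(m-1)(i-2)$ is $0$ or $m(m-1)$, and both are excluded.

Thus $\Lambda\ne\Omega$. With $r$ as in Fact \ref{HKS}, Lemma \ref{linear} gives $|U_0|=r$, $m=r^3$ and $\dim W/K=3$. This proves the bound for $\delta(C)$.
The group $\Gamma$ is faithful on $W/K$, so $G_1$ has class at most two. Hence $\Gamma/Z={\rm PSU}_3(r)$, with $r\ge4$.
The group $\Gamma$ is generated by $p$-elements and $|Z|$ is prime to $p$. So $\Gamma$ is perfect, and is a quotient of ${\rm SU}_3(r)$.
The nontrivial three-dimensional representations of ${\rm SU}_3(r)$ over $K$ are the Frobenius twists of the natural one.
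We may therefore identify $\Gamma$ with ${\rm SU}_3(r)$, and $W/K$ with the natural module.

We claim that $K$ has an invariant complement in $W$.
Take an orthonormal basis of $W/K$. Let $D\subset\Gamma$ be the diagonal subgroup, and let $D_1,D_2,D_3$ be its subgroups on which two diagonal entries agree.
These four groups have order prime to $p$ and fix no nonzero vector of $W/K$. So each of them preserves a unique complement of $K$, and it is the same complement $W_0$ for all four.
Then $W_0$ is invariant under the centralizers of the $D_i$. These are distinct maximal subgroups ${\rm GU}_2(r)$ of $\Gamma$, and the claim follows.

The group $T\cong\mathbb F_{r^2}^*$ acts on $W_0$ by three distinct nontrivial characters.
So $W_0$ has a basis $x_1,x_2,w$ of eigenfunctions. After scaling this basis, the functions
$$h_k=x_1^{r^k}x_2+x_1x_2^{r^k}-w^{r^k+1}\qquad(k=1,3)$$
are $\Gamma$-invariant. Their degrees are at most $d^2<|\Gamma|$, so they are constant.
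At $P_1$, the order of $w$ is at least $-1$. It is not $-1$ or $0$, because the character of $w$ differs from those of $x_2$ and $1$.
Evaluating at $P_1$, we find $h_1=0$. Hence
$$x_1^{r^3}x_2+x_1x_2^{r^3}-(x_1^rx_2+x_1x_2^r)^{r^2-r+1}=h_3.$$
Here $h_3\ne0$, since $x_2/x_1$ is not constant. This is the equation of type (e).
\end{proof}

A smooth curve with $d\ge5$ and $\delta(C)\ge2$ is of type (b) or (c), by \cite[Theorem 3(I)]{complete}.
So Lemma \ref{sharp}, Proposition \ref{cases} and Lemma \ref{GK} prove the only-if-part of Theorem \ref{flex}.
The last sentence of the theorem follows from the next lemma, in which $P_1,P_2$ are arbitrary.

\begin{lemma}
If $g\ge d-1$ and all branches of $C$ are nonsingular, then $P_1$ and $P_2$ are total flexes.
\end{lemma}

\begin{proof}
Let $V$ be the space of regular differentials vanishing on $\Omega$. It is nonzero by the Riemann--Roch theorem.
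Since $h^0(\Omega)=h^0(\Omega_i)+1$, it is also the space of regular differentials vanishing on $\Omega_i$.
So $V$ is $\Gamma$-invariant, and its members vanish on $O$.
Suppose that $Q\in O\setminus\Omega$. One of the $x_i$ is unramified at $Q$, and then $\dv(x_i-x_i(Q))=G_iQ-\Omega_i$.
Division by this nonconstant function maps $V$ into itself, which is impossible.
Therefore $O=\Omega$, and $G_i$ fixes $P_i$.
\end{proof}

\section{Only-if-part of the proof of Theorem \ref{nonflex} (The size of the orbit)}
Let $P_1,P_2$ be any two inner Galois points, and let $m\ge10^7$. Put
$$B=O\setminus\Omega,\qquad B_i=O\setminus\Omega_i=B\cup\{P_i\}.$$
The set $B_i$ is $G_i$-invariant. If $g\le1$, we do not yet know that it is finite.
In the next lemma we bound the displacement of a random walk by its entropy. Entropy is a standard tool for random walks on groups (cf.\ \cite{kv}).

\begin{lemma}\label{walk}
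We have $|B_i|\le20$.
\end{lemma}

\begin{proof}
For $1\le t\le10^4$, put $i(t)=1$ if $t$ is odd and $i(t)=2$ if $t$ is even.
Choose $\sigma_t\in G_{i(t)}$ uniformly and independently, and put
$$\gamma_t=\sigma_t\cdots\sigma_1,\qquad V_t=\gamma_t^{-1}\Omega_{i(t)}=\gamma_{t-1}^{-1}\Omega_{i(t)}.$$
Then $V_1=\Omega_1$, and $V_t\setminus V_{t+1}$ consists of the single point $z_t=\gamma_t^{-1}P_{i(t+1)}$.
Let $f(t)$ be the expectation of $|\Omega_1\setminus V_t|$.

We first bound $f(t)$ from above. The set $V_t$ takes at most $5m^7$ values.
For $g\ge2$, this follows from $|\Aut(X)|/m\le75(m^2/2)^4/m$.
For $g\le1$, note that $\gamma_t$ maps at least three points of $\Omega_1$ into $\Omega_{i(t)}$. At most $m^6$ automorphisms do so.

Given $\sigma_1,\dots,\sigma_{t-1}$, the point $z_t$ is uniformly distributed on $V_t$, by Lemma \ref{line}(1).
So a prescribed set of $k$ points is contained in $\{z_1,\dots,z_{t-1}\}$ with probability at most $(t/m)^k$. Therefore
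$$\Pr(V_t=V)\le(t/m)^{|\Omega_1\setminus V|}$$
for every $V$. The entropy of $V_t$ is thus at least $f(t)\log(m/t)$, and it is at most $\log(5m^7)$. Hence
\begin{equation}\label{upper}
f(t)\le\frac{\log(5m^7)}{\log(m/10^4)}<16.6.
\end{equation}

For $z\in O$, put $u_t(z)=\Pr(z\in\gamma_t\Omega_1)$. Then $u_1$ is the characteristic function of $\Omega_1$, and $u_t$ is the orthogonal projection of $u_{t-1}$ onto the $G_{i(t)}$-invariant functions in $\ell^2(O)$. Moreover,
$$f(t)=\sum_{z\in B_{i(t)}}u_t(z),\qquad u_t=1-f(t)/m\ \text{ on }\Omega_{i(t)}.$$
In particular $\|u_t\|^2\ge m-2f(t)$, so that
$$\sum_{t<10^4}\|u_t-u_{t+1}\|^2=m-\|u_{10^4}\|^2<33.2.$$
Fix $t<10^4$ with $\|u_t-u_{t+1}\|^2<1/300$, and put $i=i(t)$.

Suppose that $|B_i|\ge21$. As $\Gamma$ is transitive on $O$, we can choose distinct $y_1,\dots,y_{21}\in B_i$ so that each $y_k$ lies in the $G_1$-orbit or the $G_2$-orbit of a point of $\Omega_i\cup\{y_1,\dots,y_{k-1}\}$.
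Then $y_k$ is joined to $\Omega_i$ by a chain of at most $k+1$ distinct points, such that $u_t$ or $u_{t+1}$ takes the same value at any two consecutive points.
Along this chain, $u_t$ changes by at most the sum of $|u_t-u_{t+1}|$ over its points. By the Cauchy--Schwarz inequality,
$$f(t)\ge\sum_{k=1}^{21}u_t(y_k)\ge\sum_{k=1}^{21}\Bigl(1-\frac{16.6}{m}-\sqrt{\frac{k+1}{300}}\Bigr)>16.9.$$
This contradicts \eqref{upper}. Since $|B_1|=|B_2|$, the lemma follows.
\end{proof}

In particular, $\Gamma$ is finite. Put $n=|O|\le m+20$.

\begin{proposition}\label{one}
We have $|B|\le1$.
\end{proposition}

\begin{proof}
Suppose that $Q,Q'\in B$ are distinct.
For $a,b\in B_i$, we have $|G_i(a)|\ge m/20$ and $|G_i(a,b)|\ge m/380$, and these groups act freely on $\Omega_i$.

Consider the directed graph on $O$ whose edges are the $\Gamma$-translates of $(Q,Q')$. All its in-degrees and out-degrees equal $v=|\Gamma(Q)Q'|$.
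Suppose that $v<m/20$. Then no edge leaves $B_1$ or $B_2$, so no edge leaves $B$, and therefore no edge enters $B$.
Hence no edge starts at $P_1$, which is absurd. Thus $v\ge m/20$, and
$$|\Gamma(Q)|\ge v\,|G_1(Q,Q')|\,|G_2(Q,Q')|\ge\frac{m^3}{20\cdot380^2}>3m^2>2g-2+n.$$
By \eqref{orbits}, $\Gamma(Q)$ has at most two orbits on $O$. So $\Gamma$ is doubly transitive on $O$.

Let $\overline\Gamma$ be the permutation group induced on $O$, and let $U_a$ be the normal Sylow $p$-subgroup of $\overline\Gamma(a)$.
By Lemma \ref{line}(2), the groups $G_i(Q,Q')$ embed in $\overline\Gamma(Q,Q')$ with trivial intersection.
Their orders divide $m$ and have product greater than $m$, so they are not coprime.
Hence $\overline\Gamma(Q,Q')$ is not cyclic. Therefore $p>0$ and $R=U_Q\cap U_{Q'}\ne1$.

For $a\ne b$, let $L(a,b)$ be the set of fixed points of $U_a\cap U_b$ in $O$.
These groups all have order $|R|$, so the sets $L(a,b)$ are the lines of a linear space, which is not a single line.
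By Lemma \ref{linear}, $|L(a,b)|\le\sqrt n+1<m/380$.
If $a,b\in B_i$, then $L(a,b)$ is invariant under $G_i(a,b)$, so it does not meet $\Omega_i$.
Thus $B_1$, $B_2$ and $B$ are subspaces.
The line $L(Q,P_1)$ lies in $B_1$ and meets $B$ only in $Q$. It follows that every line has two points.

The normalizer of $R$ in $U_Q$ preserves $L(Q,Q')=\{Q,Q'\}$, so it equals $R$.
As $U_Q$ is a $p$-group, $U_Q=R$.
But a normal subgroup of $\overline\Gamma(Q)$ which fixes $Q'$ is trivial, by double transitivity. This contradicts $R\ne1$.
\end{proof}

\section{Only-if-part of the proof of Theorem \ref{nonflex} (The equations)}
Let $d>10^7$, and assume that $P_1$ is not a total flex.
By Proposition \ref{one}, $O=\Omega\cup\{Q\}$ and $G_1P_1=\{P_1,Q\}$. Hence $m=2\mu$ is even, and
\begin{equation}\label{divx}
\dv x_1=(\mu+1)(P_1+Q)-O.
\end{equation}
The point $Q$ does not depend on $P_2$. So, for every inner Galois point $P$, the orbit of $Q$ under the Galois group at $P$ is $\{P,Q\}$ or $\{Q\}$.
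Accordingly, the line joining $P$ to the image of $Q$ cuts out $(\mu+1)P+\mu Q$ or $P+2\mu Q$.
It follows that the image of $Q$ is a point of multiplicity $\mu$ of $C$.
The projection $\phi$ from this point has degree $\mu+1$, and
\begin{equation}\label{fiber}
\text{the fiber of $\phi$ through $P$ is }(\mu+1)P\ \text{ or }\ P+\mu Q.
\end{equation}
The second case occurs for at most one $P$.

Put $E_i=G_i(Q)$. This group fixes $P_i$ and acts freely on $\Omega_i$. We have $|E_1|=\mu$ and $|E_2|\in\{\mu,2\mu\}$.
For $a\in O$, let $U_a$ now denote the normal Sylow $p$-subgroup of $\Gamma(a)$.
By \eqref{divx}, a $p$-element of $\Gamma(Q,P_1)$ fixes $x_1$. Hence
\begin{equation}\label{stab}
U_Q(P_1)\subset E_1.
\end{equation}

\begin{lemma}\label{transitive}
If $\Gamma(Q)$ is transitive on $\Omega$, then $p>0$ and $d$ is a power of $p$.
If moreover $\delta(C)\ge3$, then $C$ is of type {\rm (f)} and $\delta(C)\le d$.
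\end{lemma}

\begin{proof}
By Lemma \ref{line}(2), the group induced on $\Omega$ by $E_1$ and $E_2$ is not cyclic. So $p>0$, and the orbits of $U_Q$ on $\Omega$ have a common length greater than one.
The orbit $U_QP_1$ is $E_1$-invariant, so its length is at least $\mu+1>d/2$.
Hence $U_Q$ is transitive on $\Omega$, and $d=q$ is a power of $p$. By \eqref{stab}, $|U_Q|=q$.

Now $\Gamma$ is doubly transitive on $O$. By \eqref{divx}, $O\sim(\mu+1)(a+b)$ for all distinct $a,b\in O$.
So the divisors $(\mu+1)a$ are linearly equivalent to each other, and there are functions $z_a$ with $\dv z_a=(q+1)a-O$.
The function $z_a$ is $U_a$-invariant of degree $q$.
By Lemma \ref{line}(4), $(1:z_Q:z_{P_1})$ gives a plane model of $X$ of degree $q+1$, with two inner Galois points which are total flexes.
This model is singular, because $C$ has smaller degree.
By Proposition \ref{cases}, either $g=0$, or $g\ge2$ and $O$ is invariant under $\Aut(X)$.

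Let $\delta(C)\ge3$. The map $\phi$ is separable, since its degree is prime to $p$. By \eqref{fiber}, its ramification divisor has degree greater than $2\mu$. So $g\ne0$.
Therefore all inner Galois points lie in $\Omega$, by Lemma \ref{line}(1). Only the first case of \eqref{fiber} occurs, since the second would give $P\sim Q$.

Define a linear space on $O$ by calling points $a$ collinear if the divisors $(\mu+1)a$ lie in a pencil.
Its lines have at least three points, by \eqref{fiber} and double transitivity.
The line through $Q$ and $P_1$ is $\{Q\}\cup U_0P_1$, for a nontrivial $E_1$-invariant subgroup $U_0\subset U_Q$. Then $|U_0|\ge\mu+1$, so $U_0=U_Q$.
Thus $(\mu+1)a$ is a fiber of $\phi$ for every $a\in O$.

Represent $\phi$ by a function $x$ with $\dv x=(\mu+1)(P_1-Q)$.
The group $U_Q$ acts on $x$ by $q$ distinct translations, and $E_1$ acts faithfully by scalars.
The $\mu$-th roots of unity generate $\mathbb F_q$, so we may scale $x$ to make the group of translations $\mathbb F_q$.
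Put $y=1/z_Q$. Then $x^q-x$ and $y^{\mu+1}$ both have divisor $(\mu+1)(\Omega-qQ)$.
The linear system of lines on $C$ contains $qQ$, $(\mu+1)P_1+\mu Q$ and $\Omega$, so $C$ is the image of $(1:x:y)$. Hence $C$ is of type (f).
\end{proof}

\begin{lemma}\label{intransitive}
If $\Gamma(Q)$ is not transitive on $\Omega$, then $p>0$, $C$ is of type {\rm (g)}, and $\delta(C)\le(d+1)/2$.
\end{lemma}

\begin{proof}
The orbits of $E_1$ on $\Omega$ have lengths $1,\mu,\mu$, and $E_2$ moves $P_1$.
So $\Gamma(Q)$ has two orbits on $\Omega$: the set $\Sigma=\Gamma(Q)P_1$ of length $\mu+1$, and one of length $\mu$.
Considering the orbits of $E_2$, we see that $P_2\in\Sigma$ and $|E_2|=\mu$.
The group $\Gamma(Q)$ is doubly transitive on $\Sigma$ and $\Gamma(Q)/U_Q$ is cyclic, so $U_Q$ is transitive on $\Sigma$.
Hence $p>0$, $\mu+1=q$ is a power of $p$, and $|U_Q|=q$ by \eqref{stab}.
On the orbit of length $q-1$, the normal $p$-subgroup $U_Q$ acts trivially. So its set of fixed points in $O$ is $\Sigma'=O\setminus\Sigma$.

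The sets of fixed points of the groups $U_a$ partition $O$. Therefore $U_{P_1}$ fixes $\Sigma$ pointwise and is regular on $\Sigma'$, and $U_Q$, $U_{P_1}$ generate their direct product.
The group $E_1$ is transitive on the nontrivial elements of each factor.

We claim that $Y=X/U_Q$ is rational. The group $U_{P_1}$ acts faithfully on $Y$ and fixes the image of $P_1$. Its ramification groups there are $E_1$-invariant, so they have order $q$ or $1$.
If $g(Y)>0$, then Fact \ref{ram}(1) gives $2g(Y)\ge q-1$. Since $U_Q$ fixes $q$ points,
$$2g-2\ge q(q-3)+2q(q-1)=3q^2-5q.$$
But $C$ has degree $2q-1$ and a point of multiplicity $q-1$, so
$$2g-2\le(2q-1)(2q-4)-(q-1)(q-2)=3q^2-7q+2.$$
This proves the claim. By conjugation, $X/U_{P_1}$ is also rational.

Take a coordinate $x$ on $X/U_{P_1}$ with $\dv x=qP_1-\Sigma'$, and a coordinate $y$ on $X/U_Q$ with $\dv y=qQ-\Sigma$.
The groups $U_Q$ and $U_{P_1}$ act on $x$ and $y$, respectively, by translations, and $E_1$ acts on each as $\mathbb F_q^*$. After scaling, both groups of translations are $\mathbb F_q$.
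Then $\dv(x^q-x)=q(\Sigma-\Sigma')=-\dv(y^q-y)$, so
\begin{equation}\label{ASM}
(x^q-x)(y^q-y)=c
\end{equation}
for some $c\in K^*$. Comparing divisors, we may take $x_1=xy$ and $x_2=(x-\alpha)y$ with $\alpha\ne0$.
So $C$ is the image of $(1:xy:y)$, which is of type (g).
Finally, $\phi$ is given by $x$, which ramifies only at the $q$ points of $\Sigma$. Hence $\delta(C)\le q$, by \eqref{fiber}.
\end{proof}

Lemmas \ref{transitive} and \ref{intransitive} prove the only-if-part of Theorem \ref{nonflex}.

\section{If-parts and the proof of Theorem \ref{summary}}
We verify the last column of the table, for the degrees considered in Theorems \ref{flex} and \ref{nonflex}.
For types (b) and (c), see \cite[Theorem 3(I)]{complete}.

(a) The projection from the origin is $x^{q-1}$, which is Galois. The translations $(x,y)\mapsto(x+\alpha,y+\alpha^q)$ move the origin to every affine point of $C$.

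(d) The projection from the smooth point $t=\infty$ is $t^q+t$, which is Galois. The group ${\rm PGL}_2(\mathbb F_q)$ acts linearly on $C$, so all points of $\mathbb P^1(\mathbb F_q)$ are inner Galois points.
If $t=a\notin\mathbb P^1(\mathbb F_q)$ is a smooth point, then its tangent line is given by $(t-a)^q(t-a^q)$. The projection from it has a fiber with ramification indices $q-1$ and $1$, so it is not Galois.

(e) Consider the Giulietti--Korchm\'aros curve $w^{q+1}=x^q+x$, $y^{q^2-q+1}=w^{q^2}-w$.
The functions $x,y$ satisfy the equation of type (e). They have a single common pole, of orders $q^3+1$ and $q^3$, so they generate the function field.
The $q^3$ automorphisms
$$(x,w,y)\mapsto(x+\alpha^qw+\beta,\ w+\alpha,\ y)\qquad(\alpha\in\mathbb F_{q^2},\ \beta^q+\beta=\alpha^{q+1})$$
show that the point at infinity, which is a total flex, is an inner Galois point.
The linear maps $(x,y)\mapsto(1/x,y/x)$ and $(x,y)\mapsto(x+\beta,y)$, with $\beta^q+\beta=0$, preserve $C$ and give $q+1$ such points.
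The Galois group is a nonabelian $p$-group, so $C$ is not rational, and it is not smooth by \cite[Section 2]{complete}. Lemma \ref{GK} gives $\delta(C)=q+1$.

(f) Put $\mu=(q-1)/2$. The projection from the origin is $s=y/x$, and $s^{\mu+1}=x^\mu-x^{-\mu}$.
The $2\mu$ substitutions $x\mapsto\zeta x$ and $x\mapsto\nu/x$, with $\zeta^\mu=1$ and $\nu^\mu=-1$, are automorphisms of $K(x,s)$ over $K(s)$.
So the origin is an inner Galois point, and it is not a total flex. Translation of $x$ by $\mathbb F_q$ gives $q$ such points. By Section 5, $\delta(C)=q$.

(g) The curve is the image of \eqref{ASM} under $(1:xy:y)$. It has $q$ smooth points at infinity whose projections are $(x-\alpha)y$, with $\alpha\in\mathbb F_q$.
The function $xy$ is invariant under $(x,y)\mapsto(\lambda x,y/\lambda)$, with $\lambda\in\mathbb F_q^*$, and under the exchange of $x$ and $y$. These maps generate a group of order $d-1$, which moves the center of the projection.
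So the $q$ points are inner Galois points and are not total flexes. By Section 5, $\delta(C)=q$.

This completes the proofs of Theorems \ref{flex} and \ref{nonflex}.

\begin{proof}[Proof of Theorem \ref{summary}]
Theorems \ref{flex} and \ref{nonflex} give all assertions except those about the value $2$.
By Lemmas \ref{sharp} and \ref{intransitive}, this value does not occur if $d=q$ and $p=2$, or if $d=2q-1$.

Let $d=q=2\mu+1$. On $\mathbb P^1$, apply Lemma \ref{line}(4) to $D=\mathbb F_q$ and the functions $1/((t-a)^\mu-(t-a)^{-\mu})$, for $a=0,1$.
We obtain a rational curve with two inner Galois points which are not total flexes. Type (f) is not rational, so $\delta(C)=2$.

Let $d=q+1=jk$ with $j,k>1$. On the curve $y^j=x^q-x$, let $D$ consist of the $q$ zeros and the pole of $y$.
The function $1/y$ defines a Galois covering, and the automorphism $(x,y)\mapsto(-1/x,y/x^k)$ carries it to $x^k/y$.
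Lemma \ref{line}(4) gives a plane curve of degree $d$ with two inner Galois points.
Its genus is $(j-1)(q-1)/2$, so it is neither rational nor smooth. The Galois groups are abelian, so it is not of type (e). Hence $\delta(C)=2$.

Finally, let $d=q+1$ be prime, and suppose that $\delta(C)=2$. Then $p=2$, and we are in case (2) of Proposition \ref{cases}.
The other three families in Fact \ref{HKS} have composite degree, so $\Gamma/Z={\rm PSL}_2(q)$ and $|T|=(q-1)|Z|$.
As $T$ is irreducible on $G_1$, Fact \ref{ram}(4) gives $2g=(q-1)(j-1)$ for an integer $j$, and $2\le j\le q$.
By Lemma \ref{double} for $A=\Gamma$, the integer $(q-1)j$ divides $d|T|$. So $j$ divides $d|Z|$, and hence $d^2$. This is impossible, because $d$ is prime.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bombieri} E. Bombieri, Thompson's problem ($\sigma^2=3$), Invent. Math. {\bf 58} (1980), 77--100.
\bibitem{complete} S. Fukasawa, Complete determination of the number of Galois points for a smooth plane curve, Rend. Sem. Mat. Univ. Padova {\bf 129} (2013), 93--113; arXiv:1011.3648.
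\bibitem{bh} S. Fukasawa, Galois points for a non-reflexive plane curve of low degree, Finite Fields Appl. {\bf 23} (2013), 69--79.
\bibitem{bound} S. Fukasawa, An upper bound for the number of Galois points for a plane curve, Contemp. Math. {\bf 632}, Amer. Math. Soc., 2015, 111--119.
\bibitem{zero} S. Fukasawa, On the number of Galois points for a plane curve in characteristic zero, arXiv:1604.01907.
\bibitem{criterion} S. Fukasawa, A birational embedding of an algebraic curve into a projective plane with two Galois points, J. Algebra {\bf 511} (2018), 95--101.
\bibitem{asm} S. Fukasawa, Galois lines for the Artin--Schreier--Mumford curve, Finite Fields Appl. {\bf 75} (2021).
\bibitem{fukasawa-hasegawa} S. Fukasawa and T. Hasegawa, Singular plane curves with infinitely many Galois points, J. Algebra {\bf 323} (2010), 10--13.
\bibitem{gk} S. Fukasawa and K. Higashine, Galois lines for the Giulietti--Korchm\'aros curve, Finite Fields Appl. {\bf 57} (2019), 268--275.
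\bibitem{hks} C. Hering, W. M. Kantor and G. M. Seitz, Finite groups with a split BN-pair of rank 1, I, J. Algebra {\bf 20} (1972), 435--475.
\bibitem{hkt} J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, Algebraic Curves over a Finite Field, Princeton Univ. Press, 2008.
\bibitem{homma} M. Homma, Galois points for a Hermitian curve, Comm. Algebra {\bf 34} (2006), 4503--4511.
\bibitem{kv} V. A. Kaimanovich and A. M. Vershik, Random walks on discrete groups: boundary and entropy, Ann. Probab. {\bf 11} (1983), 457--490.
\bibitem{klt} G. Korchm\'aros, S. Lia and M. Timpanella, Curves with more than one inner Galois point, J. Algebra {\bf 566} (2021), 374--404; arXiv:1902.10201.
\bibitem{miura-yoshihara} K. Miura and H. Yoshihara, Field theory for function fields of plane quartic curves, J. Algebra {\bf 226} (2000), 283--294.
\bibitem{serre} J.-P. Serre, Local Fields, Springer-Verlag, 1979.
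\bibitem{shult} E. Shult, On a class of doubly transitive groups, Illinois J. Math. {\bf 16} (1972), 434--455.
\bibitem{stichtenoth} H. Stichtenoth, \"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik, I, Arch. Math. {\bf 24} (1973), 527--544.
\bibitem{yoshihara} H. Yoshihara, Function field theory of plane curves by dual curves, J. Algebra {\bf 239} (2001), 340--355.
\end{thebibliography}
\end{document}
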